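\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\CH}[1]{CH(#1)}
\newcommand{\embed}{\textsf{embed}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{observation}{Observation}
\newtheorem*{problem*}{Problem}

\title{Plane Trees in Dense Geometric Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(n,k)$ be the fewest edges whose removal from some complete geometric graph on $n$ points destroys all non-crossing copies of some tree with $k$ vertices. We determine $f(n,k)$ exactly for every $k\geqslant 9$ and all sufficiently large $n$: up to an additive $O(k)$ it equals $\frac{(n-t)(n-2t)}{2t}$, where $t=\lfloor\frac{k-3}{2}\rfloor$. The formula is asymptotically correct, uniformly in $k\geqslant 5$, whenever $n-k\to\infty$. For these ranges, this solves the geometric Erd\H{o}s--S\'os problem of Barba et al., whose bounds were about a factor of four apart.
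\end{abstract}

\section{Introduction}

Let $P$ be a set of $n$ points in the plane in {\em general position}, that is, with no three on a line. A {\em geometric graph} on $P$ has $P$ as its vertex set and straight-line segments as its edges. A {\em plane copy} of a tree $T$ is a subgraph that is isomorphic to $T$ and has no two crossing edges.

The complete geometric graph on any $k$ points contains a plane copy of every tree with $k$ vertices~\cite{PT,IPTT}. Thus, to destroy all plane copies of such a tree, one has to destroy all cliques on $k$ vertices. By Tur\'an's theorem this takes about $n^2/(2k)$ edges when $n$ is much larger than $k$. In this paper we are interested in the true number. The question was raised by Barba et al.~\cite{Barba} as a geometric counterpart of the Erd\H{o}s--S\'os conjecture.

\begin{problem*}
Determine the least number $f(n,k)$ for which there are a set $P$ of $n$ points, a tree $T$ with $k$ vertices, and $f(n,k)$ edges whose removal from the complete geometric graph on $P$ leaves no plane copy of $T$.
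\end{problem*}

Our answer is expressed by one function. For a real number $x>0$ let
\[
\varphi(n,x)=\sum_{j\geqslant 2}\max\{0,\,n-jx\}.
\]
If $n=qx+\rho$, with an integer $q\geqslant 2$ and $0\leqslant\rho<x$, then summing gives
\begin{equation}\label{closed}
\varphi(n,x)=\frac{(n-x)(n-2x)}{2x}+\frac{\rho(x-\rho)}{2x}.
\end{equation}
The last term lies between $0$ and $x/8$.

\subsection{Previous Work}

Barba et al.~\cite{Barba} proved that
\[
\frac{n^2}{2(k-1)}-\frac n2\;\leqslant\; f(n,k)\;\leqslant\;\frac{2n(n-2)}{k-2}.
\]
For spanning trees they showed that $2\leqslant f(n,n)\leqslant 3$, and that three edges are needed for points in convex position. We are not aware of any later improvement.

Aichholzer et al.~\cite{Aich} determined how many edges can be removed so that {\em some} plane tree with $k$ vertices remains. \v{C}ern\'y et al.~\cite{Cerny} studied the removal of edges when the tree is a spanning path. For points in convex position, and a forbidden graph whose cyclic vertex order is prescribed, Brass, K\'arolyi, and Valtr~\cite{BKV} expressed the Tur\'an density by a cyclic chromatic number.

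A related problem is to embed a tree when all edges are available. The standard method places the root on the convex hull, sorts the other points around it, and gives an interval of this order to each subtree; see~\cite{PT,IPTT,BMS}. Biniaz, Bose, Maheshwari, and Smid~\cite{BBMS} obtained plane bichromatic trees of optimal degree from a weighted form of this method. They follow a counting function along the radial order, cut where it takes a required value, and recurse with a prescribed hull vertex in each part. That idea is the starting point of our proofs.

\subsection{Our Results}

In Section~\ref{upper} we construct dense graphs that miss a given tree. In Section~\ref{degree} we use a radial count in which some points have weight one half, and show that minimum degree $(1-2/k)n+1$ forces a plane copy of every tree with $k$ vertices. In Section~\ref{density} we determine the geometric Tur\'an density of every tree. Section~\ref{exact} gives an exact bound for the trees that are easiest to destroy; there the radial count is replaced by a measure of how hard it is to hit all cliques. In Section~\ref{final} we combine these results into the following theorem.

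\begin{theorem}\label{main}
Let $n\geqslant k\geqslant 5$ and $t=\lfloor\frac{k-3}{2}\rfloor$.
\begin{enumerate}
\item $\varphi(n,k/2)\leqslant f(n,k)\leqslant\varphi(n,t)$.
\item For every $\varepsilon>0$ there is a number $C$, independent of $k$, such that $f(n,k)\geqslant(1-\varepsilon)\varphi(n,t)$ whenever $n-k\geqslant C$.
\item If $k\geqslant 9$ and $n$ is sufficiently large in terms of $k$, then $f(n,k)=\varphi(n,t)$.
\end{enumerate}
\end{theorem}

In particular, for $1\ll k\ll n$ the answer is about $n^2/k$, so each of the earlier bounds is off by a factor of two.

\section{Dense Graphs that Miss a Tree}\label{upper}

In this section we prove the upper bound of Theorem~\ref{main}. Let $T$ be a tree with at least three vertices, and let $T'$ be the tree that remains when the leaves of $T$ are deleted. An {\em end} of $T$ is a vertex of degree one in $T'$. We write $b(T)$ for the number of ends, with the convention that $b(T)=2$ if $T$ is a star. Every end is adjacent to a leaf of $T$. If there are at least three ends, then $T'$ also has a vertex that is not an end. This gives the following observation.

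\begin{observation}\label{ends}
A tree $T$ with $k\geqslant 5$ vertices has $b(T)\leqslant\lfloor\frac{k-1}{2}\rfloor$.
\end{observation}

A {\em leg} at a vertex $c$ is a path of length two from $c$ to a leaf, whose middle vertex has degree two. A {\em spider} consists of a center and some legs at it.

\begin{theorem}\label{construction}
Let $t\geqslant 1$, and let $T$ be a tree that has $t+1$ ends and a vertex $c$ that is neither a leaf nor an end. For every $n\geqslant 2t$ there is a geometric graph with $n$ vertices and $\binom n2-\varphi(n,t)$ edges that has no plane copy of $T$.
\end{theorem}

\begin{proof}
Take $n$ points on a circle. Mark $t$ of them so that they separate the others into $t$ arcs whose sizes differ by at most one. From the complete graph remove every edge whose endpoints lie in the same arc. To count these edges, distribute the $n-t$ unmarked points to the arcs in cyclic turn. The $m$th point meets one earlier point in its arc for each $i\geqslant 1$ with $it<m$. Hence we remove $\sum_{i\geqslant1}\max\{0,n-t-it\}=\varphi(n,t)$ edges.

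Assume that a plane copy of $T$ remains. Cut the circle at $c$ to obtain a linear order of the other points. For every end $u$ choose an adjacent leaf $u'$, and let $I_u$ be the closed interval between $u$ and $u'$. If $w$ is another end, then $w$ and $w'$ are joined to $c$ by paths that avoid $u$ and $u'$. These paths do not cross the chord $(u,u')$, so $w,w'\notin I_u$. Thus the $t+1$ intervals are pairwise disjoint. Each contains a marked point, because the edge $(u,u')$ was not removed. This contradicts the fact that only $t$ points are marked.
\end{proof}

As an abstract graph, this example is obtained by joining every vertex of $K_t$ to every vertex of the $t$-partite Tur\'an graph on $n-t$ vertices. We denote it by $G(n,t)$.

\section{Few Removed Edges at Every Point}\label{degree}

In this section we prove the following theorem. We call the removed edges {\em forbidden}.

\begin{theorem}\label{maxdeg}
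Let $P$ be a set of at least $k(D+2)/2$ points in general position, where $D\geqslant 0$ is an integer. If every point is incident to at most $D$ forbidden edges, then every tree with $k$ vertices has a plane copy on $P$ with no forbidden edge.
\end{theorem}

We first fix some notation. We write $\CH{X}$ for the convex hull of $X$. Suppose that $X$ lies in an open half-plane whose boundary contains a point $v$. The {\em radial order} of $X$ around $v$ sorts $X$ by angle in this half-plane. In particular, this order is defined for $X=S-\{v\}$ when $v$ is a vertex of $\CH{S}$. The following observation gives the planarity of all our constructions.

\begin{observation}\label{cones}
The convex cones with apex $v$ that are spanned by disjoint intervals of a radial order around $v$ meet only in $v$. If $p$ is the first or the last point of an interval $I$, then $p$ is a vertex of $\CH{I}$, and the segment $(v,p)$ meets $\CH{I}$ only in $p$.
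\end{observation}

Let $T$ be a rooted tree. In a rooted tree, a leaf is a vertex with no children. Give weight $1$ to every leaf, weight $1+D$ to every vertex that has a leaf as a child, and weight $1+\lfloor D/2\rfloor$ to every other vertex. Let $N(T)$ be the total weight.

\begin{lemma}\label{weight}
If $T$ has $k$ vertices, then $N(T)\leqslant k(D+2)/2$. If $k\geqslant 2$, then $N(T)\geqslant D+2$.
\end{lemma}

\begin{proof}
Pair every vertex that has a leaf as a child with one such leaf. The pairs are disjoint and have weight $D+2$ each. Every unpaired vertex has weight at most $(D+2)/2$. If $k\geqslant2$, then there is at least one pair.
\end{proof}

\subsection{Proof of Theorem~\ref{maxdeg}}

By Lemma~\ref{weight} it is enough to describe the following procedure.

\begin{center}
\begin{tabular}{|p{0.92\textwidth}|}
\hline
$\embed(T,S,v)$\\ \hline
{\bf Input:} A rooted tree $T$, a set $S\subseteq P$ with $|S|\geqslant N(T)$, and a vertex $v$ of $\CH{S}$.\\
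{\bf Output:} A plane copy of $T$ on points of $S$, with its root at $v$ and with no forbidden edge.\\ \hline
\end{tabular}
\end{center}

If $T$ is a single vertex, then we return $v$. Otherwise, let $T_1,\dots,T_j$ be the subtrees rooted at the children of the root. Sort $S-\{v\}$ radially around $v$. A point $p$ is {\em bad} if $(v,p)$ is forbidden, and {\em good} otherwise. At most $D$ points are bad. We consider two cases, depending on whether the root has a leaf as a child.

\medskip\noindent{\bf Case 1:} Some $T_i$ is a single vertex. Then $|S|-1\geqslant D+\sum_iN(T_i)$. Discard all bad points, and cut the remaining sequence into intervals $S_1,\dots,S_j$ with $|S_i|\geqslant N(T_i)$. Let $v_i$ be the first point of $S_i$.

\medskip\noindent{\bf Case 2:} Every $T_i$ has at least two vertices. Then $|S|-1\geqslant\lfloor D/2\rfloor+\sum_iN(T_i)$. For an interval $I$ with $\beta(I)$ bad points define
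\[
g(I)=|I|-\lfloor\beta(I)/2\rfloor .
\]
When $I$ is extended by one point, $g$ increases by $0$ or $1$. For $i=1,\dots,j$, let $I_i$ be the shortest prefix of the points not yet taken for which $g(I_i)=N(T_i)$.

\smallskip
{\em Claim: All these intervals exist.} Assume that $I_i$ is the first that does not. Then the set $I$ of points not yet taken has $g(I)<N(T_i)$. The sets $I_1,\dots,I_{i-1},I$ partition $S-\{v\}$ and contain at most $D$ bad points in total. Thus
\[
|S|-1\;\leqslant\; g(I_1)+\dots+g(I_{i-1})+g(I)+\lfloor D/2\rfloor\;<\;\sum_{h\leqslant i}N(T_h)+\lfloor D/2\rfloor,
\]
a contradiction. This proves the claim.

\smallskip
By Lemma~\ref{weight} we have $|I_i|\geqslant N(T_i)>D$, so $I_i$ contains a good point. Consider the run of bad points before its first good point and the run of bad points after its last good point. These runs, which may be empty, are disjoint. Hence one of them has at most $\lfloor\beta(I_i)/2\rfloor$ points. Discard this run, and let $S_i$ be what remains of $I_i$. Then $|S_i|\geqslant g(I_i)=N(T_i)$, and the first or the last point of $S_i$ is good. Let $v_i$ be this point.

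\medskip
In both cases $v_i$ is a good point and a vertex of $\CH{S_i}$. We return the union of the trees $\embed(T_i,S_i,v_i)$ and the edges $(v,v_i)$. It is plane by Observation~\ref{cones}. This completes the proof of Theorem~\ref{maxdeg}.

\section{The Density that Forces a Given Tree}\label{density}

In this section we show that, for a fixed tree, the construction of Section~\ref{upper} is asymptotically optimal over all point sets.

\begin{theorem}\label{dens}
Let $T$ be a tree with at least three vertices. The largest number of edges in a geometric graph with $n$ vertices and no plane copy of $T$ is
\[
\left(1-\frac{1}{b(T)-1}+o(1)\right)\frac{n^2}{2}.
\]
\end{theorem}

We make use of the following result.

\begin{theorem}[Erd\H{o}s and Stone~\cite{ES}]\label{stone}
Fix integers $b\geqslant2$ and $M\geqslant1$, and $\varepsilon>0$. For large $n$, every graph with $n$ vertices and at least $(1-\frac1{b-1}+\varepsilon)\frac{n^2}{2}$ edges contains a complete $b$-partite graph with $M$ vertices in each class.
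\end{theorem}

A vertex of a rooted tree is {\em terminal} if it has children and all of them are leaves. Let $\lambda(T)$ be the number of terminal vertices.

\begin{lemma}\label{colors}
For every rooted tree $T$ with at least two vertices there is a number $M(T)$ with the following property. Let $S$ be a colored point set in general position in which $\lambda(T)+1$ colors each appear at least $M(T)$ times, and let $v$ be a vertex of $\CH{S}$. Then $T$ has a plane copy on points of $S$, with its root at $v$, in which every edge joins two different colors.
\end{lemma}

\begin{proof}
We use induction on $T$. Let $\lambda=\lambda(T)$, and call the $\lambda+1$ given colors {\em frequent}. Suppose that $a$ children of the root are leaves, and let $T_1,\dots,T_j$ be the subtrees of the other children. If $j=0$, then $\lambda=1$. Some frequent color differs from the color of $v$, and we join $v$ to $a$ points of that color. So $M(T)=a$ suffices.

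Assume that $j\geqslant 1$. Then $\lambda=\sum_i\lambda(T_i)$, and every $\lambda(T_i)$ is positive. Set
\[
M=\max_iM(T_i),\qquad L=2M+a,\qquad M(T)=(\lambda+1)L+1 .
\]
Scan $S-\{v\}$ in radial order around $v$, in stages $0,\dots,\lambda$. A stage stops as soon as it has met $L$ points of one frequent color that no earlier stage has chosen. It chooses this color and keeps these $L$ points. In a stage, every color that remains unchosen loses fewer than $L$ points, so all stages can be completed. Discard all other points. We obtain consecutive runs $R_0,\dots,R_\lambda$, each of $L$ points of one color, and these colors are distinct.

Let $s_0=0$ and $s_i=\lambda(T_1)+\dots+\lambda(T_i)$. Let $S_i$ be the interval that begins with the last $M$ points of $R_{s_{i-1}}$ and ends with the first $M$ points of $R_{s_i}$. These intervals are disjoint, and $\lambda(T_i)+1$ colors each appear at least $M$ times in $S_i$. The first and the last point of $S_i$ have different colors. Thus one of them, say $v_i$, differs in color from $v$. Embed $T_i$ on $S_i$ with its root at $v_i$, and add the edge $(v,v_i)$.

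The middle $a$ points of $R_0$ and of $R_{s_1}$ lie in no interval $S_i$. One of these two runs differs in color from $v$. Join $v$ to its middle $a$ points. The resulting copy of $T$ is plane by Observation~\ref{cones}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dens}]
Let $b=b(T)$. The lower bound is trivial for $b=2$. For $b\geqslant 3$ it follows from Theorem~\ref{construction} with $t=b-1$ and from~(\ref{closed}).

For the upper bound, root $T$ at an end, or at its center if it is a star. In the first case the terminal vertices are exactly the other ends. So in both cases $\lambda(T)=b-1$. By Theorem~\ref{stone}, a large geometric graph with at least $(1-\frac1{b-1}+\varepsilon)\frac{n^2}{2}$ edges contains a complete $b$-partite graph with classes of size $M(T)$. Color its vertices by class, and apply Lemma~\ref{colors} at any vertex of their convex hull.
\end{proof}

\section{The Exact Bound}\label{exact}

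In this section we remove the error term for the trees that have as many ends as possible.

\begin{theorem}\label{sharp}
Let $t\geqslant3$, and let $T$ be a tree with $t+1$ ends and at most $2t+4$ vertices. If $n$ is sufficiently large, then every geometric graph with $n$ vertices and more than $\binom n2-\varphi(n,t)$ edges contains a plane copy of $T$.
\end{theorem}

We use the following theorem, in which $G(n,t)$ is the abstract graph of Section~\ref{upper}.

\begin{theorem}[Simonovits~\cite{Sim}]\label{simonovits}
Let $L$ be a graph with chromatic number $t+1\geqslant3$. Suppose that deleting any $t$ vertices leaves the chromatic number equal to $t+1$, and that deleting some $t+1$ edges makes $L$ $t$-colorable. Then, for large $n$, every graph with $n$ vertices and more edges than $G(n,t)$ contains $L$.
\end{theorem}

This is the case $s=t+1$ of a theorem that has $s-1$ deleted vertices, $s$ deleted edges, and $K_{s-1}$ joined to the $t$-partite Tur\'an graph as the extremal graph.

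We start with a counting lemma. Let $x\geqslant1$ be an integer. A set $X$ of vertices of a graph is {\em $x$-heavy} if, after the deletion of any $x-1$ or fewer vertices, it still contains a clique on $x+1$ vertices. Every set is $0$-heavy. Note that a $1$-heavy set is a set that contains an edge, and that an $(x+1)$-heavy set is also $x$-heavy.

\begin{lemma}\label{split}
Every linearly ordered $(x+y)$-heavy set can be cut into an $x$-heavy prefix and a $y$-heavy suffix. Consequently, an $x$-heavy set has $x$ disjoint intervals that each contain an edge.
\end{lemma}

\begin{proof}
We may assume that $x,y\geqslant1$. Let $X_1$ be the shortest $x$-heavy prefix, let $z$ be its last point, and let $X_2$ be the remaining suffix. There is a set $Z_1$ of at most $x-1$ points such that the cliques of $X_1-\{z\}-Z_1$ have at most $x$ vertices. Assume that $X_2$ is not $y$-heavy. Then there is a set $Z_2$ of at most $y-1$ points such that the cliques of $X_2-Z_2$ have at most $y$ vertices. Deleting the at most $x+y-1$ points of $Z_1\cup\{z\}\cup Z_2$ leaves no clique on $x+y+1$ vertices, a contradiction. The second statement follows by induction.
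\end{proof}

\subsection{Proof of Theorem~\ref{sharp}}

Let $Q$ be the disjoint union of $t+1$ cliques with $t-1$ vertices each. Let $W'$ be an independent set of $4t+5$ vertices. Let $W$ be an independent set so large that every coloring of its pairs with $2^{|Q|+|W'|}$ colors has $2t+3$ vertices all of whose pairs have the same color. Such a size exists by Ramsey's theorem. Let $L$ be the graph obtained from $Q$, $W'$, and $W$ by adding all edges between different ones of these three sets.

The chromatic number of $L$ is $t+1$, and a clique on $t+1$ vertices survives the deletion of any $t$ vertices. Since $t-1\geqslant2$, we can delete one edge from each clique of $Q$, and this makes $L$ $t$-colorable. By Theorem~\ref{simonovits}, the given geometric graph contains $L$. From now on we use only the edges of $L$.

\medskip\noindent{\bf Choosing two centers.}
Rotate the plane so that no two points lie on a vertical line. Color each pair of points of $W$ by the set of points of $Q\cup W'$ that lie above the line through the pair. Keep $2t+3$ points of $W$ whose pairs all have the same color, and discard the others. Now every point of $Q\cup W'$ is either above all lines spanned by $W$ or below all of them. Let $c$ be the middle point of $W$ from left to right.

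By symmetry, assume that at least $2t+3$ points of $W'$ are above these lines. Take $2t+3$ of them, and let $a$ be the middle one in radial order around $c$. Let $U$ and $V$ be the sets of remaining points of $L$ in the two open half-planes bounded by the line $\ell$ through $c$ and $a$. Each of $U$ and $V$ contains at least $t+1$ points of $W'$.

Since $a$ is above every line through $c$ and another point of $W$, the line $\ell$ separates the points of $W$ to the left of $c$ from those to the right of $c$. Thus each of $U$ and $V$ also contains $t+1$ points of $W$.

\begin{lemma}\label{sides}
There are integers $x\geqslant1$ and $y\geqslant0$, with $x+y=t+1$, such that $U$ is $x$-heavy and $V$ is $y$-heavy.
\end{lemma}

\begin{proof}
Let $x$ and $y$ be the largest integers for which $U$ is $x$-heavy and $V$ is $y$-heavy. We have $x\geqslant 1$, because $U$ contains an edge between $W$ and $W'$. It suffices to show that $x+y\geqslant t+1$, since we can then decrease these numbers.

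Assume that $x+y\leqslant t$. By maximality, we can delete at most $x$ points of $U$ so that its cliques have at most $x+1$ vertices. Similarly, we can delete at most $y$ points of $V$ so that its cliques have at most $y+1$ vertices. At most $t$ points are deleted. Hence one of the $t+1$ cliques of $Q$ is untouched, and each side of $\ell$ still has a point of $W$ and a point of $W'$. If this clique has $h$ vertices in $U$, then
\[
h+2\leqslant x+1\qquad\text{and}\qquad (t-1-h)+2\leqslant y+1 .
\]
Adding these inequalities gives $x+y\geqslant t+1$, a contradiction.
\end{proof}

\noindent{\bf Embedding the tree.}
The tree $T$ has $t+1$ ends, a leaf at each end, and at least one vertex that is neither a leaf nor an end. This accounts for $2t+3$ vertices, so there is at most one more. Therefore $T$ is one of the following:
\begin{itemize}
\item a spider with $t+1$ legs;
\item such a spider with one more leaf at its center;
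\item two spiders with adjacent centers and $t+1$ legs in total;
\item a spider with $t+1$ legs and one more leaf at one of its ends.
\end{itemize}
We treat the first three types together.

\medskip\noindent{\bf Case 1:} $T$ is contained in the tree that has adjacent vertices $c$ and $a$, with $i$ legs at $c$ and $j$ legs at $a$, where $i+j=t+1$ and $j=0$ is allowed. Write $i=i_U+i_V$ and $j=j_U+j_V$ with non-negative integers such that $i_U+j_U=x$ and $i_V+j_V=y$. We describe the construction in $U$; the one in $V$ is the same.

Sort $U$ radially around $c$, in the direction that ends at the ray from $c$ through $a$. By Lemma~\ref{split}, cut $U$ into an $i_U$-heavy prefix $U_1$ and a $j_U$-heavy suffix $U_2$. By the same lemma, $U_1$ has $i_U$ disjoint intervals that each contain an edge. Such an edge has an endpoint outside $W$, and this endpoint is adjacent to $c$. This gives $i_U$ legs at $c$, which lie in cones that meet only in $c$.

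Now sort $U_2$ radially around $a$. It has $j_U$ disjoint intervals that each contain an edge. Such an edge has an endpoint outside $W'$, and this endpoint is adjacent to $a$. This gives $j_U$ legs at $a$, which do not cross each other. They lie in the cone with apex $c$ spanned by $U_2\cup\{a\}$, so they do not cross the legs at $c$.

Every leg meets $\ell$ only in its center. Thus the legs in $U$, the legs in $V$, and the edge $(c,a)$ form a plane tree that contains $T$.

\medskip\noindent{\bf Case 2:} $T$ is a spider with one more leaf at an end. As in Case~1, construct $x$ legs at $c$ in $U$ and $y$ legs at $c$ in $V$. Choose the $x$ intervals of $U$ to be minimal subject to containing an edge. We will replace one leg in $U$.

The points of $B=W\cap U$ are consecutive in the radial order of $U$ around $c$. Indeed, they are all to the left of $c$ or all to the right of $c$. A point of $Q\cup W'$ radially between two of them would be above one line spanned by $W$ and below another.

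The set $B$ is independent, and its points are adjacent to all other points of $U$. Hence a minimal interval that meets $B$ consists of the first point of $B$ and its predecessor, or of the last point of $B$ and its successor. Since $x\geqslant1$, we may assume by symmetry that some chosen interval begins before $B$. Let $I$ be the last such interval, and let $q$ be its first point. Let $w$ and $w'$ be the first two points of $B$. Replace the leg in $I$ by the edges $(c,q)$, $(q,w)$, and $(q,w')$. Because $|B|\geqslant3$, the interval from $q$ to $w'$ is disjoint from all other chosen intervals. By Observation~\ref{cones} the result is a plane copy of $T$.

\medskip
This completes the proof of Theorem~\ref{sharp}.

\section{Proof of Theorem~\ref{main}}\label{final}

In this section we put the results together. Recall that $t=\lfloor\frac{k-3}{2}\rfloor$, so that $k\in\{2t+3,2t+4\}$. By Observation~\ref{ends}, every tree with $k$ vertices has $b(T)\leqslant t+1$.

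\medskip\noindent{\bf Part 1.}
Take the spider with $t+1$ legs, and add a leaf at its center if $k$ is even. Theorem~\ref{construction} gives $f(n,k)\leqslant\varphi(n,t)$.

For the lower bound, consider a set of forbidden edges that destroys all plane copies of some tree with $k$ vertices. As in the usual proof of Tur\'an's theorem, repeatedly delete a point that is incident to the most forbidden edges among the remaining points. When $m\geqslant k$ points remain, let $D_m$ be this largest number of edges. Theorem~\ref{maxdeg} gives $m<k(D_m+2)/2$. Thus $D_m\geqslant\lfloor 2m/k\rfloor-1$, which is the number of integers $j\geqslant2$ with $jk/2\leqslant m$. No edge is deleted twice, so the number of forbidden edges is at least
\[
\sum_{m=k}^{n}D_m\;\geqslant\;\sum_{j\geqslant2}\bigl|\{m\in\mathbb Z: jk/2\leqslant m\leqslant n\}\bigr|\;\geqslant\;\varphi(n,k/2).
\]

\medskip\noindent{\bf Part 2.}
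We have $k/2-t\leqslant2$ and $t\geqslant k/6$. Comparing the two sums term by term gives
\[
\varphi(n,t)-\varphi(n,k/2)\;\leqslant\sum_{2\leqslant j\leqslant n/t}2j\;\leqslant\;2\left(\frac nt\right)^2\;\leqslant\;\frac{72n^2}{k^2}.
\]
By~(\ref{closed}) we have $\varphi(n,t)\geqslant\varphi(n,k/2)\geqslant(n-k)n/(2k)$. Hence, for $n>k$, Part~1 gives
\[
1-\frac{f(n,k)}{\varphi(n,t)}\;\leqslant\;\frac{144\,n}{k(n-k)}\;=\;\frac{144}{k}+\frac{144}{n-k}.
\]
This is at most $\varepsilon$ when both $k$ and $n-k$ are at least $288/\varepsilon$. Only finitely many values of $k$ remain. For each of them, Theorem~\ref{dens} gives $f(n,k)=(1+o(1))n^2/(2t)=(1+o(1))\varphi(n,t)$ as $n\to\infty$. This proves Part~2.

\medskip\noindent{\bf Part 3.}
Let $k\geqslant9$, so that $t\geqslant3$. Remove fewer than $\varphi(n,t)$ edges from a complete geometric graph on $n$ points, and let $T$ be one of the finitely many trees with $k$ vertices. If $b(T)=t+1$, then for large $n$ a plane copy of $T$ remains by Theorem~\ref{sharp}. If $b(T)\leqslant t$, then one remains by Theorem~\ref{dens}, because $(1-\frac1t-o(1))\frac{n^2}{2}$ edges are left. Thus $f(n,k)\geqslant\varphi(n,t)$, and Part~1 gives equality. This completes the proof of Theorem~\ref{main}.

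\section{Conclusion}

We solved the problem of Barba et al.~\cite{Barba} exactly for $k\geqslant9$ and large $n$, and asymptotically whenever $k\geqslant 5$ and $n-k\to\infty$. In both ranges the answer comes from spiders and from points in convex position. We also found the geometric Tur\'an density of every tree.

We have not determined the exact value for $5\leqslant k\leqslant8$, or for $n$ that is small in terms of $k$. For $k\leqslant n\leqslant3t$, the two bounds in Part~1 of Theorem~\ref{main} differ by at most four. Whether $f(n,n)$ is $2$ or $3$ is not decided by our results.

\end{document}
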